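\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CW}{(CW^{1,\omega})}
\newcommand{\WG}{(WG^{1,\omega})}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Optimal $C^{1,\omega}_{\rm conv}$ extensions of $1$-jets]{Optimal constants and admissible spaces for $C^{1,\omega}_{\rm conv}$ extensions of $1$-jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega$ be a concave modulus of continuity. We show that a $1$-jet satisfying condition $\CW$ with constant $M$ on a subset of a Hilbert space has a convex extension whose gradient has modulus $\frac{16}{7}M\omega$. No extension method can lower the universal constant $16/7$, even on the real line. If the extension is measured by its own $\CW$ constant and $\omega$ is unbounded, we prove that the optimal loss in any infinite-dimensional Banach space is the best constant in a martingale inequality, and we compute it for H\"older moduli in Hilbert spaces. Finally, we determine all pairs of a Banach space and a modulus for which the $C^{1,\omega}$ extension theorem holds, for convex and for general jets.
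\end{abstract}

\maketitle

\section{Introduction and main results}

Let $X\neq\{0\}$ be a real Banach space. A $1$-jet on a nonempty set $E\subset X$ is a pair $f:E\to\R$, $G:E\to X^*$ or, equivalently, a family of affine functions
$$\ell_y(x)=f(y)+G(y)(x-y),\qquad y\in E.$$
An \emph{extension} of the jet is a Fr\'echet differentiable $F:X\to\R$ with $F=f$ and $DF=G$ on $E$. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ which vanishes only at $0$; it may be bounded. We put
$$\varphi(t)=\int_0^t\omega(s)\,ds,\qquad \psi(x)=\varphi(\|x\|),\qquad M_\omega(DF)=\sup_{x\ne y}\frac{\|DF(x)-DF(y)\|}{\omega(\|x-y\|)},$$
and $F\in C^{1,\omega}(X)$ means that $M_\omega(DF)<\infty$. For $X=\R^n$, the theorem of Whitney and Glaeser \cite{Wh,Gl} says that a $C^{1,\omega}$ extension exists exactly when, for some $M$ and all $y,z\in E$,
\begin{equation}
|f(y)-\ell_z(y)|\le M\varphi(\|y-z\|),\qquad \|G(y)-G(z)\|\le M\omega(\|y-z\|).\tag{$WG^{1,\omega}$}
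\end{equation}
For $\omega(t)=t$, Wells \cite{We} and Le Gruyer \cite{LG} obtained optimal versions of this theorem in Hilbert spaces.

Convex extensions, first studied in this form by Azagra and Mudarra \cite{AM17}, are governed by the condition
\begin{equation}
f(y)\ge \ell_z(y)+M\varphi^*\bigl(\|G(y)-G(z)\|/M\bigr)\quad\text{for all }y,z\in E,\tag{$CW^{1,\omega}$}
\end{equation}
where $\varphi^*(s)=\sup_{t\ge0}\{st-\varphi(t)\}$. For a convex differentiable $F$ we denote by $A(F)$ the infimum of those $M$ for which $(F,DF)$ satisfies $\CW$ on $X$. Azagra, Le Gruyer and Mudarra \cite[Theorem 4.11]{ALM} proved that if $X$ is a Hilbert space, $\omega$ is increasing and unbounded, and $\CW$ holds with constant $M$, then
\begin{equation}\label{formula}
F=\conv(g),\qquad g(x)=\inf_{y\in E}\{\ell_y(x)+M\psi(x-y)\},
\end{equation}
is a convex extension with $M_\omega(\nabla F)\le 8M$. The best estimates known to us are those of Deck and Mudarra \cite[Theorems 1.3 and 1.4]{DM}:
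$$M_\omega(\nabla F)\le\tfrac83M,\qquad A(F)\le 2M,\qquad\text{and}\qquad A(F)\le2^{1-\alpha}M\ \text{ if }\omega(t)=t^\alpha.$$

In Theorem \ref{hilbert} below we find the optimal universal constant. For every modulus, the function \eqref{formula} satisfies
$$M_\omega(\nabla F)\le\tfrac{16}{7}M,$$
and there is a modulus for which no smaller constant is possible, whatever convex extension is chosen. Sets of four points on the real line already show this.

The estimate for $A(F)$ can be made exact as well, and not only in Hilbert spaces. Let $\kappa(X,\omega)\in[1,\infty]$ be the best constant in the inequality
\begin{equation}\label{mart}
\E\,\psi(S_n)\le\kappa\sum_{k=1}^n\E\,\psi(d_k)
\end{equation}
for $X$-valued martingales with $S_0=0$ and differences $d_k$. In Theorem \ref{banach} we show that a variant of \eqref{formula} achieves $A(F)\le\kappa M$, and that this is optimal whenever $\dim X=\infty$ and $\omega$ is unbounded. For $\omega(t)=t^\alpha$ in a Hilbert space of dimension at least $2$, the optimal constant is
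\begin{equation}\label{Calpha}
C_\alpha=\max_{0\le s\le1/2}\bigl\{(1-s)^{1+\alpha}-s^{1+\alpha}+(1+\alpha)s^\alpha\bigr\},
\end{equation}
which is smaller than $2^{1-\alpha}$ for $\alpha<1$; for instance $C_{1/2}=1.3065\ldots$ This number is Pinelis's sharp constant in the von Bahr--Esseen inequality \cite{P1,P2}.

We then ask where such extension theorems hold at all. Suppose that $X$ has an equivalent norm with modulus of smoothness of power type $1+\alpha$, and that $\omega(t)/t^\alpha$ is nonincreasing. Then $\CW$ is known to suffice for convex extension (\cite[Theorem 5.5]{ALM} for $\omega(t)=t^\alpha$, \cite[Theorem 1.2]{DM} in general), and $\WG$ for general extension (see \cite[Theorem 1.9]{AM21} and \cite{JKZ}). In the opposite direction, the convex theorem fails in $c_0$ and the general one forces superreflexivity \cite[Section 6]{ALM}. Johanis, Kry\v{s}tof and Zaj\'{\i}\v{c}ek \cite{JKZ} observed that, for power moduli, the general theorem forces the above renorming. Theorem \ref{char} settles the question for all moduli: \emph{either extension theorem holds if and only if, for some $\alpha\in(0,1]$, the space has such a norm and $\omega(t)/t^\alpha$ is nonincreasing up to a multiplicative constant.}

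Let us indicate the ideas. The upper bounds follow the scheme of \cite{ALM}, in which a one-sided estimate passes from $\psi$ to $g$ and then to $\conv(g)$. We use a form of this estimate which carries the exact Taylor remainder of $\psi$ through both steps. For the lower bounds we place points of $E$ very far away, where they easily satisfy $\CW$. Their tangent planes must nevertheless lie below every convex extension, and so they constrain it near the origin.

\section{One-sided estimates and convex envelopes}

All random variables will take finitely many values, and all martingales will be finite and start at $0$. The letters $c,C$ denote positive constants which may change from line to line. By concavity of $\omega$,
\begin{equation}\label{elem}
\tfrac t2\,\omega(t)\le\varphi(t)\le t\,\omega(\tfrac t2),\qquad \varphi(t)/t\text{ is nondecreasing},\qquad \varphi(t)/t^2\text{ is nonincreasing}.
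\end{equation}
The function $\varphi^*$ is finite and continuous on $[0,\omega(\infty))$, and infinite beyond $\omega(\infty)$. Minimizing over $x$, one sees as in \cite[Section 3]{DM} that $\CW$ with constant $M$ is the same as
\begin{equation}\label{ext}
\ell_z(x)\le\ell_y(x)+M\psi(x-y)\qquad(y,z\in E,\ x\in X).
\end{equation}
Hence $A(F)$ is the least $M$ such that $F(x+h)\le F(x)+DF(x)h+M\psi(h)$ for all $x,h$. In particular $A(F)\le M_\omega(DF)$, so $\CW$ is necessary for convex $C^{1,\omega}$ extension in every Banach space.

\begin{definition}
Let $\chi:[0,\infty)\to[0,\infty)$ satisfy $\chi(0)=0$ and $\chi(t)=o(t)$ as $t\to0$. We call $u:X\to\R$ \emph{$\chi$-concave} if $\E u(x+d)\le u(x)+\E\chi(\|d\|)$ for all $x\in X$ and all random vectors $d$ with $\E d=0$.
\end{definition}

This property is preserved by translations, addition of affine functions, convex combinations and real-valued infima. It holds if for each $x$ there is $\xi\in X^*$ with
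\begin{equation}\label{taylor}
u(x+h)\le u(x)+\xi(h)+\chi(\|h\|)\qquad(h\in X).
\end{equation}
Applying it conditionally, we get for every martingale
\begin{equation}\label{iter}
\E u(S_n)\le u(0)+\sum_k\E\chi(\|d_k\|).
\end{equation}

\begin{lemma}\label{grad}
If $u$ is convex, continuous and $\chi$-concave, then it is Fr\'echet differentiable, \eqref{taylor} holds with $\xi=Du(x)$, and
$$\|Du(x)-Du(y)\|\le\frac{2\chi(r)}{2r-\|x-y\|}\qquad\text{whenever }2r>\|x-y\|.$$
In particular, if $\chi=K\varphi$ then $A(u)\le K$ and $M_\omega(Du)\le\frac43K$.
\end{lemma}

\begin{proof}
Take $\xi\in\partial u(x)$, and let $d$ have mean zero and values $h$ and $-\varepsilon h$. Then
$$\varepsilon u(x+h)+u(x-\varepsilon h)\le(1+\varepsilon)u(x)+\varepsilon\chi(\|h\|)+\chi(\varepsilon\|h\|).$$
Insert $u(x-\varepsilon h)\ge u(x)-\varepsilon\xi(h)$, divide by $\varepsilon$ and let $\varepsilon\to0$. This gives \eqref{taylor}, and hence differentiability. For $\|h\|=r$ we now have
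$$u(y)+Du(y)(x+h-y)\le u(x+h)\le u(x)+Du(x)h+\chi(r).$$
Thus $\gamma=\|Du(x)-Du(y)\|$ satisfies $r\gamma\le u(x)-u(y)-Du(y)(x-y)+\chi(r)$. Adding the same inequality with $x$ and $y$ exchanged yields $2r\gamma\le\gamma\|x-y\|+2\chi(r)$. The last bound, which is due to \cite{DM}, follows from \eqref{elem} with $r=2\|x-y\|$.
\end{proof}

The next result is a version of \cite[Theorems 2.3 and 2.4]{ALM}.

\begin{proposition}\label{envelope}
Let $\Psi\ge\psi$ be continuous and $\chi$-concave, with $\Psi(0)=0$. If $(f,G)$ satisfies $\CW$ with constant $M$, then
\begin{equation}\label{formula2}
F=\conv(g),\qquad g(x)=\inf_{y\in E}\{\ell_y(x)+M\Psi(x-y)\},
\end{equation}
is a convex, $M\chi$-concave extension of $(f,G)$.
\end{proposition}

\begin{proof}
By \eqref{ext}, $\ell_z\le F\le g$ for every $z\in E$. Thus $g$ is real-valued and $M\chi$-concave. The convex envelope is given by $F(x)=\inf\{\E g(x+Z):\E Z=0\}$. This is an infimum of convex combinations of translates of $g$, so $F$ is $M\chi$-concave. Being convex and locally bounded above, $F$ is continuous, and it is differentiable by Lemma \ref{grad}. Finally, $g(z)\le f(z)$ shows that $\ell_z$ supports $F$ at $z$. Therefore $F(z)=f(z)$ and $DF(z)=G(z)$.
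\end{proof}

\section{Optimal $C^{1,\omega}$ convex extensions of $1$-jets in Hilbert spaces}

In this section $X$ is a Hilbert space. We first bound the Taylor remainder of $\psi$ by the function
$$\rho(t)=\max_{0\le s\le t/2}\{\varphi(t-s)-\varphi(s)+t\omega(s)\}.$$
Note that $\rho(t)\le2t\omega(t)=o(t)$. The expression in braces comes from Pinelis's work on the real line \cite{P1}; see \cite{P2} for powers of a Hilbert norm.

\begin{lemma}\label{rho}
We have $\psi(x+h)\le\psi(x)+\langle\nabla\psi(x),h\rangle+\rho(\|h\|)$ for all $x,h\in X$. Moreover, if $\omega(t)\le a+bt$ for all $t\ge0$, then $\rho(t)\le2at+\frac b2t^2$.
\end{lemma}

\begin{proof}
The case $x=0$ corresponds to $s=0$. Otherwise put $s=\|x\|$, $t=\|h\|$ and $u=\|x+h\|$. Since $\nabla\psi(x)=\omega(s)x/s$, the remainder equals
$$R(u)=\varphi(u)-\varphi(s)-\frac{\omega(s)}{2s}(u^2-s^2-t^2).$$
As $\omega(u)/u$ is nonincreasing, $R$ is nondecreasing on $[0,s]$ and nonincreasing on $[s,\infty)$. If $s\ge t/2$, then $R(u)\le R(s)=t^2\omega(s)/(2s)\le t\omega(t/2)\le\rho(t)$. If $s<t/2$, then $u\ge t-s>s$, so
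$$R(u)\le R(t-s)=\varphi(t-s)-\varphi(s)+t\omega(s)\le\rho(t).$$
For the second assertion, note that $a\ge0$. For $0\le s\le t/2$ we thus have
$$\int_s^{t-s}\omega+t\omega(s)\le(t-2s)\Bigl(a+\frac{bt}{2}\Bigr)+t(a+bs)\le2at+\frac b2t^2.\qedhere$$
\end{proof}

If $\omega(t)=t^\alpha$, then $\rho=C_\alpha\varphi$. For $\alpha<1$ we have $C_\alpha<2^{1-\alpha}$. Indeed, the expression in \eqref{Calpha} equals $(1+\alpha)\int_0^1\bigl(s^\alpha-\operatorname{sgn}(s-u)|s-u|^\alpha\bigr)du$, and the integrand is smaller than $2^{1-\alpha}u^\alpha$ unless $u=0$ or $u=2s$.

\begin{theorem}\label{hilbert}
Let $X$ be a Hilbert space.
\begin{enumerate}
\item[(a)] Let $\omega$ be any modulus, and let $(f,G)$ satisfy $\CW$ with constant $M$. Then \eqref{formula} is a convex extension of $(f,G)$ with $M_\omega(\nabla F)\le\frac{16}7M$.
\item[(b)] If moreover $\omega(t)=t^\alpha$, then $A(F)\le C_\alpha M$ and $M_\omega(\nabla F)\le C_\alpha\bigl(\frac{1+\alpha}{2\alpha}\bigr)^\alpha M$.
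\item[(c)] Let $\omega(t)=\inf_{k\ge1}(6/k!+k!\,t)$, an increasing and unbounded modulus. For every $K<16/7$ there is a jet on four points of $X$ which satisfies $\CW$ with constant $1$ and has no convex extension with $M_\omega(\nabla F)\le K$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{rho} and Proposition \ref{envelope}, the function \eqref{formula} is a convex, $M\rho$-concave extension. Let $\delta=\|x-y\|>0$, and let $a+bt$ be a supporting line of $\omega$ at $t=\delta$. Lemma \ref{grad} with $r=4\delta$ gives
$$\|\nabla F(x)-\nabla F(y)\|\le\frac{2M\rho(4\delta)}{7\delta}\le\frac{16}7M(a+b\delta)=\frac{16}7M\omega(\delta).$$
This proves (a). For (b), use $\rho=C_\alpha\varphi$ and take $r=\frac{1+\alpha}{2\alpha}\delta$.

To prove (c) we may assume that $X=\R$, by placing the jet on a line and restricting extensions to that line. The substitution $F\mapsto\lambda\mu F(\cdot/\lambda)$ shows that the problems for the moduli $\omega(\lambda\,\cdot)/\mu$ and $\omega$ are equivalent, with the same constants. We may therefore replace $\omega$ with
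$$\omega_n(t)=n!\,\omega\bigl(t/(n!)^2\bigr)=\inf_{k\ge1}\Bigl(6\,\frac{n!}{k!}+\frac{k!}{n!}\,t\Bigr),\qquad n\ge12.$$
Put $\varepsilon=6/n$. We have $\omega_n(t)\le6+t$ everywhere, and $\omega_n(t)\ge\min\{6+t,(n+1)t\}$ on $[0,10]$. Hence $\omega_n(10)=16$, and the primitive of $\omega_n$ satisfies $\varphi_n(t)\ge6t+t^2/2-3\varepsilon$ on $[0,10]$. It follows that
\begin{equation}\label{conj}
\varphi_n^*(s)\le\tfrac12(s-6)_+^2+3\varepsilon\qquad(0\le s\le16).
\end{equation}
Define a jet on $E=\{\pm\frac12,\pm4\}$ by
$$\ell_{\pm1/2}(x)=\pm2x-1,\qquad\ell_{\pm4}(x)=\pm8x-4-3\varepsilon.$$
By symmetry, it is enough to check $\CW$ for $y>0$:
$$\begin{array}{c|cccccc}
(y,z)&(\frac12,-\frac12)&(\frac12,4)&(\frac12,-4)&(4,\frac12)&(4,-\frac12)&(4,-4)\\[2pt]\hline
f(y)-\ell_z(y)&2&3\varepsilon&8+3\varepsilon&21-3\varepsilon&37-3\varepsilon&64\\
|G(y)-G(z)|&4&6&10&6&10&16
\end{array}$$
By \eqref{conj} and $\varepsilon\le\frac12$, the condition holds with constant $1$.

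Let $F$ be any convex extension, and put $h=\sqrt\varepsilon$. Then $F(\frac12)=0$ and $F(\frac12+h)\ge\ell_4(\frac12+h)=8h-3h^2$. By convexity $F'(\frac12+h)\ge8-3h$, and similarly $F'(-\frac12-h)\le-8+3h$. Thus
$$M_{\omega_n}(F')\ge\frac{16-6h}{7+2h},$$
and the right-hand side tends to $16/7$ as $n\to\infty$.
\end{proof}

For formula \eqref{formula}, the gradient estimate in (b) is exact for each exponent.

\begin{proposition}\label{exact}
Let $\omega(t)=t^\alpha$ with $0<\alpha<1$, and put $r=\frac{1+\alpha}{2\alpha}$, $\gamma=C_\alpha r^\alpha$. There is a jet on two points of $\R$, satisfying $\CW$ with $M=1$, for which the function \eqref{formula} has $M_\omega(F')=\gamma$.
\end{proposition}

\begin{proof}
We have $\rho(r)=\gamma(r-\frac12)$ and $\rho'(r)=\gamma$. Let $s$ attain the maximum defining $\rho(r)$. Then $s<r/2$, since the derivative at $r/2$ is negative. By Lemma \ref{rho}, the convex function $D(t)=\psi(s-t)-\psi(s)+ts^\alpha$ lies below $\rho$ on $(0,\infty)$, and it touches $\rho$ at $r$. Hence
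$$\gamma=D'(r)=(r-s)^\alpha+s^\alpha,\qquad D(t)\ge\gamma(t-\tfrac12)\quad(t\in\R).$$
Set $a=\frac12-s$, $b=\frac\gamma2-s^\alpha>0$ and $P_\pm(x)=\pm bx+\psi(x\mp a)$. The tangent $T_\pm$ to $P_\pm$ at $\pm\frac12$ has slope $\pm\frac\gamma2$, and
$$(P_+-T_-)(\tfrac12-t)=D(t)-\gamma(t-\tfrac12)\ge0.$$
By symmetry $T_+\le P_-$ too. So $F=\conv(\min\{P_+,P_-\})$ satisfies $T_\pm\le F\le P_\pm$, and $F'(\frac12)-F'(-\frac12)=\gamma$.

It remains to check that the affine functions $\ell_{\pm a}(x)=\pm bx$ form a jet satisfying $\CW$. The difference of Fenchel conjugates
$$\Delta(\xi)=P_+^*(\xi)-P_-^*(\xi)=2a\xi+\varphi^*(|\xi-b|)-\varphi^*(|\xi+b|)$$
vanishes at $0$. It is concave on $[0,\infty)$, because $(\varphi^*)''$ is increasing. Also $\Delta(\gamma/2)\ge0$, because $T_+\le P_-$. Therefore $\Delta(b)=2ab-\varphi^*(2b)\ge0$. This shows that $a>0$, and it is precisely $\CW$.
\end{proof}

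\section{Optimal convex extensions of $1$-jets by explicit formulas in Banach spaces}

Now $X$ is any Banach space, and $\kappa=\kappa(X,\omega)$ is the constant of \eqref{mart}. When $\kappa<\infty$ we define
\begin{equation}\label{Psi}
\Psi(x)=\sup\Bigl\{\E\psi(x+S_n)-\kappa\sum_k\E\psi(d_k)\Bigr\},
\end{equation}
the supremum being taken over all martingales. This is the construction behind Pisier's renorming theorem \cite{Pi}, with $\varphi$ in place of a power.

\begin{lemma}\label{bellman}
If $\kappa<\infty$, then $\Psi$ is even, convex, continuous and $\kappa\varphi$-concave, and $\psi\le\Psi\le\kappa\psi$.
\end{lemma}

\begin{proof}
Clearly $\Psi:X\to[0,\infty]$ is even and convex, $\Psi\ge\psi$, and $\Psi(0)=0$. Let $d$ have mean zero. Consider the martingales whose first step is $d$ and which continue arbitrarily on each event $\{d=h\}$. Taking the supremum over the continuations gives $\Psi(x)\ge\E\Psi(x+d)-\kappa\E\psi(d)$. With $x=0$ and $d=\pm h$ we obtain $\Psi(h)\le\kappa\psi(h)$. So $\Psi$ is finite and locally bounded, hence continuous.
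\end{proof}

The lower bounds come from the following jets.

\begin{lemma}\label{far}
Let $\xi_0=0,\xi_1,\dots,\xi_N\in X^*$ have norms smaller than $\omega(\infty)/2$, and put $L_i=\xi_i-\varphi^*(\|\xi_i\|)$. Suppose that for each $i\ge1$ there is $v_i\in X$ with $\xi_i(v_i)>\xi_j(v_i)$ for all $j\ne i$. Put $y_0=0$ and $y_i=Rv_i$. For $R$ large, the jet given by $\ell_{y_i}=L_i$ satisfies $\CW$ with constant $1$. Each of its convex extensions $F$ satisfies $F(0)=0$ and $F\ge\max_iL_i$.
\end{lemma}

\begin{proof}
The points $y_i$ are distinct, and we need $L_i(y_i)-L_j(y_i)\ge\varphi^*(\|\xi_i-\xi_j\|)$ for $j\ne i$. For $i=0$ this is an equality. For $i\ge1$ the right-hand side is finite, while the left-hand side tends to $\infty$ with $R$. The last assertion is clear.
\end{proof}

\begin{theorem}\label{banach}
Let $X$ be a Banach space and $\omega$ a modulus.
\begin{enumerate}
\item[(a)] If $\kappa<\infty$ and $(f,G)$ satisfies $\CW$ with constant $M$, then \eqref{formula2}, with $\Psi$ given by \eqref{Psi}, is a convex extension with $A(F)\le\kappa M$ and $M_\omega(DF)\le\frac43\kappa M$.
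\item[(b)] Let $\dim X=\infty$. If $\omega$ is unbounded and $0<K<\kappa$, there is a jet on a finite set which satisfies $\CW$ with constant $1$ and all of whose convex extensions have $A(F)>K$. If $\omega$ is bounded, the same is true for $K<\kappa/2$.
\item[(c)] If $X$ is a Hilbert space with $\dim X\ge2$ and $\omega(t)=t^\alpha$, such a jet exists for every $K<C_\alpha$. Hence the bound $A(F)\le C_\alpha M$ of Theorem \ref{hilbert} is optimal among all extension methods.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Lemma \ref{bellman}, Proposition \ref{envelope} and Lemma \ref{grad}.

(b) Put $\lambda=1$ if $\omega$ is unbounded. Otherwise take $\lambda<\frac12$ with $K<\lambda\kappa$. Choose a martingale and $\varepsilon>0$ such that
$$\lambda\E\psi(S_n)-\varepsilon>K\sum_k\E\psi(d_k).$$
Let $z_1,\dots,z_N$ be the values of $S_n$, and let $J_i$ be a norm-one functional with $J_i(z_i)=\|z_i\|$. The functionals $\xi_i=\lambda\omega(\|z_i\|)J_i$ have norms smaller than $\omega(\infty)/2$. By Young's equality and the convexity of $\varphi^*$, they satisfy $L_i(z_i)\ge\lambda\psi(z_i)$. Since $\dim X^*=\infty$, a small perturbation makes $\xi_1,\dots,\xi_N$ linearly independent, while keeping the bound on the norms and ensuring $L_i(z_i)\ge\lambda\psi(z_i)-\varepsilon$. Apply Lemma \ref{far} with vectors $v_i$ biorthogonal to the $\xi_i$. If $F$ is a convex extension of the resulting jet with $A(F)<\infty$, then \eqref{iter} gives
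$$\lambda\E\psi(S_n)-\varepsilon\le\E F(S_n)\le A(F)\sum_k\E\psi(d_k).$$
Thus $A(F)>K$.

(c) First consider the space $\R$. By Lemma \ref{rho} and \eqref{iter}, $\kappa(\R,\omega)\le C_\alpha$. The function \eqref{Psi} on $\R$ is even and homogeneous of degree $1+\alpha$, so it equals $c\psi$ for some $c\ge1$. Lemmas \ref{bellman} and \ref{grad} then give
$$\kappa(\R,\omega)\ge A(c\psi)\ge A(\psi)\ge C_\alpha,$$
where the last inequality comes from the Taylor remainder at $x=s$, $h=-1$.

Now let $e_1,e_2\in X$ be orthonormal, and repeat the proof of (b) with a martingale in $\R e_1$. We may perturb the functionals to $\xi_i=a_ie_1+\eta a_i^2e_2$, where $a_0=0,a_1,\dots,a_N$ are distinct and $\eta>0$ is small. Lemma \ref{far} applies with $v_i=2a_ie_1-\eta^{-1}e_2$, since $\xi_i(v_i)-\xi_j(v_i)=(a_i-a_j)^2$.
\end{proof}

Taking $s=\alpha$ in \eqref{Calpha} shows that $C_\alpha\to2$ as $\alpha\to0$. So the universal bound $A(F)\le2M$ of \cite{DM} is optimal too.

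\section{The spaces and moduli for which the extension theorems hold}

Recall that a norm has \emph{modulus of smoothness of power type} $q\in(1,2]$ if $\|x+h\|+\|x-h\|\le2+C\|h\|^q$ whenever $\|x\|=1$. The space has \emph{martingale type} $q$ if $\E\|S_n\|^q\le C\sum_k\E\|d_k\|^q$ for all martingales.

Martingale type $q$ yields an equivalent norm of power type $q$ \cite{Pi}. Indeed, for $\omega(t)=t^{q-1}$ the function \eqref{Psi} is $q$-homogeneous. By Lemma \ref{bellman}, $N=\Psi^{1/q}$ is then an equivalent norm with $N(x+h)^q+N(x-h)^q\le2N(x)^q+CN(h)^q$.

\begin{theorem}\label{char}
For a Banach space $X$ and a modulus $\omega$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every jet on a subset of $X$ that satisfies $\CW$ has a convex $C^{1,\omega}$ extension.
\item[(ii)] Every jet on a subset of $X$ that satisfies $\WG$ has a $C^{1,\omega}$ extension.
\item[(iii)] $\kappa(X,\omega)<\infty$.
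\item[(iv)] There are $\alpha\in(0,1]$ and $C>0$ such that $X$ has an equivalent norm with modulus of smoothness of power type $1+\alpha$, and
$$\omega(\lambda t)\le C\lambda^\alpha\omega(t)\qquad\text{for all }\lambda\ge1,\ t>0.$$
\end{enumerate}
\end{theorem}

The main difficulty is to extract a single exponent $\alpha$ from (iii), since $\omega$ may behave like different powers at different scales. We measure this behaviour by
$$\sigma(\tau)=\inf_{t>0}\frac{\varphi(\tau t)}{\varphi(t)},\qquad0<\tau\le1.$$
By \eqref{elem}, $\tau^2\le\sigma(\tau)\le\tau$. The proof of the next lemma combines Burkholder's good-$\lambda$ method \cite{Bu} with a submultiplicativity argument modelled on \cite{Pi}.

\begin{lemma}\label{improve}
Suppose that $\kappa<\infty$, $1\le p<2$ and $\inf_\tau\sigma(\tau)/\tau^p=0$. Then $X$ has martingale type $q$ for some $q\in(p,2)$.
\end{lemma}

\begin{proof}
Let $T_n$ be the best constant in $\E\|S_n\|^3\le T_n\sum_k\E\|d_k\|^3$ for martingales of length $n$. The sequence $T_n$ is nondecreasing, and splitting into blocks gives $T_{nj}\le T_nT_j$.

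\smallskip
\noindent\textbf{Step 1.} \emph{There is $r\in(p,2)$ such that $T_j\le Cj^{3/r-1}$ for all $j$.}

Given $0<\varepsilon<1/(108\kappa)$, choose $\tau$ and $t$ with $\theta:=\varphi(\tau t)/\varphi(t)\le\varepsilon\tau^p$. By \eqref{elem}, $\theta\ge\tau^2$ and
\begin{equation}\label{onescale}
\frac{\varphi(st)}{\varphi(t)}\le\theta\Bigl(1+\frac{s^2}{\tau^2}\one_{\{s>\tau\}}\Bigr)\qquad(s\ge0).
\end{equation}
Let $n=\lfloor1/(54\kappa\theta)\rfloor\ge2$. For a martingale of length $n$, write $S^*=\max_k\|S_k\|$ and $d^*=\max_k\|d_k\|$. Given $\lambda>0$, let $\mu$ and $\nu$ be the first times at which $\|S_k\|$ exceeds $\lambda$ and $3\lambda$, respectively (or $n$ if there is no such time).

If $S^*>3\lambda$ and $d^*\le\lambda$, then $\|S_\nu-S_\mu\|>\lambda$. Moreover $S_\nu-S_\mu$ is the sum of the martingale differences $\one_{\{\mu<k\le\nu\}}d_k$, which vanish unless $S^*>\lambda$. We apply \eqref{mart} to this martingale multiplied by $t/\lambda$. By Markov's inequality and \eqref{onescale},
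$$\PP(S^*>3\lambda)\le\PP(d^*>\lambda)+\kappa\theta n\,\PP(S^*>\lambda)+\frac{\kappa\theta}{\tau^2\lambda^2}\sum_k\E\bigl[\|d_k\|^2\one_{\{\|d_k\|>\tau\lambda\}}\bigr].$$
Integrating against $3\lambda^2\,d\lambda$, we obtain
$$\Bigl(\frac1{27}-\kappa\theta n\Bigr)\E(S^*)^3\le(1+3\kappa\theta\tau^{-3})\sum_k\E\|d_k\|^3.$$
Since $\kappa\theta n\le1/54$, $\kappa\theta\tau^{-3}\ge1$, $\tau^{-3}\le(\varepsilon/\theta)^{3/p}$ and $1/\theta\le108\kappa n$, it follows that
$$T_n\le216\,\kappa\theta\tau^{-3}\le216\,\kappa\,\varepsilon^{3/p}(108\kappa n)^{3/p-1}.$$
For $\varepsilon$ small this gives $T_n<n^{3/p-1}$, so $T_n\le n^{3/r-1}$ for some $r\in(p,2)$. Submultiplicativity and monotonicity complete the step.

\smallskip
\noindent\textbf{Step 2.} \emph{If $\|d_k\|\le\delta$ for all $k$, and $V=\sum_k\E\|d_k\|$, then}
\begin{equation}\label{weak}
\PP(\|S_n\|>\lambda)\le C\delta^{r-1}\lambda^{-r}V\qquad(\lambda>0).
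\end{equation}

By scaling we may take $\lambda=1$, and by Markov's inequality we may assume $\delta<1$. Put $\mu_0=0$. Let $\mu_j$ be the first $k>\mu_{j-1}$ with $\sum_{\mu_{j-1}<i\le k}\|d_i\|\ge\delta$, or $n$ if there is none. The differences $D_j$ of the martingale $(S_{\mu_j})$ satisfy $\|D_j\|\le2\delta$ and $\sum_j\E\|D_j\|\le V$. For every $J$ we have $\PP(\mu_J<n)\le V/(J\delta)$, and therefore
$$\PP(\|S_n\|>1)\le\frac V{J\delta}+\E\|S_{\mu_J}\|^3\le\frac V{J\delta}+4\delta^2T_JV.$$
Now take $J=\lceil\delta^{-r}\rceil$ and use Step 1.

\smallskip
\noindent\textbf{Step 3.} Fix $p<q<s<r$ and an arbitrary martingale. Set $B_{k,0}=\{\|d_k\|>1\}$ and $B_{k,i}=\{2^{-i}<\|d_k\|\le2^{1-i}\}$ for $i\ge1$. Then $S=\sum_{i\ge0}S^i$, where $S^i$ is the martingale with differences
$$d_k^i=d_k\one_{B_{k,i}}-\E\bigl(d_k\one_{B_{k,i}}\mid\mathcal F_{k-1}\bigr).$$
We have $\E\|d_k^i\|\le2\E[\|d_k\|\one_{B_{k,i}}]$, and $\|d_k^i\|\le2^{2-i}$ for $i\ge1$. Let $\lambda_i=c\,2^{-i(r-s)/r}$, normalized so that $\sum_{i\ge0}\lambda_i=1$. By \eqref{weak} for $i\ge1$, and by Markov's inequality for $i=0$,
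$$\PP(\|S_n^i\|>\lambda_i)\le C2^{-i(s-1)}\sum_k\E[\|d_k\|\one_{B_{k,i}}].$$
Summing over $i$ gives $\PP(\|S_n\|>1)\le C\sum_k\E\min\{\|d_k\|,\|d_k\|^s\}$. Apply this to $S/\lambda$ and integrate against $q\lambda^{q-1}d\lambda$. Since $1<q<s$, the result is $\E\|S_n\|^q\le C\sum_k\E\|d_k\|^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
\textbf{(iii)$\Rightarrow$(iv).} Let
$$p=\inf_{0<\tau<1}\frac{\log\sigma(\tau)}{\log\tau}\in[1,2],$$
so that $\sigma(\tau)\le\tau^p$. If $q>p$, then $\sigma(\tau_0)\ge\tau_0^q$ for some $\tau_0<1$. Since $\sigma$ is nondecreasing and $\sigma(\tau\tau')\ge\sigma(\tau)\sigma(\tau')$, this implies
\begin{equation}\label{lower}
\sigma(\tau)\ge c\tau^q\qquad(0<\tau\le1).
\end{equation}
By \eqref{elem}, inequality \eqref{lower} gives $\omega(\lambda t)\le C\lambda^{q-1}\omega(t)$ for $\lambda\ge1$. So it suffices to find $q\in(1,2]$ such that \eqref{lower} holds and $X$ has martingale type $q$.

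If \eqref{lower} fails for $q=p$, then $p<2$, and Lemma \ref{improve} provides such an exponent.

Suppose that \eqref{lower} holds for $q=p$, with constant $c$. Then $p>1$, because $\sigma(\tau)\le\varphi(\tau)/\varphi(1)=o(\tau)$. The function $h(t)=\varphi(t)/t^p$ satisfies $h(s)\ge c\,h(t)$ for $s\le t$. Given $\tau<1$, the inequality $\sigma(\tau)\le\tau^p$ yields $t$ with $h(\tau t)\le2h(t)$, and then
$$c\,h(t)\le h(s)\le2h(t)/c\qquad(\tau t\le s\le t).$$
For a given martingale, the variables $\|S_n\|$ and $\|d_k\|$ take finitely many nonzero values. After taking $\tau$ small and rescaling the martingale, all of them lie in $[\tau t,t]$. Now \eqref{mart} gives $\E\|S_n\|^p\le2\kappa c^{-2}\sum_k\E\|d_k\|^p$, as required.

\smallskip
\noindent\textbf{(iv)$\Rightarrow$(iii).} By \eqref{elem}, condition (iii) is invariant under renorming, so we may use the norm in (iv). Let $s=\|x\|>0$ and $t=\|h\|>0$, and let $J$ be a norm-one functional with $J(x)=s$. Since $\|x-h\|\ge s-J(h)$,
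$$\|x+h\|-s-J(h)\le\min\{Ct^{1+\alpha}s^{-\alpha},2t\}.$$
The subadditivity of $\omega$ gives $\varphi(u)\le\varphi(s)+\omega(s)(u-s)+\varphi(|u-s|)$. Hence
$$\psi(x+h)-\psi(x)-\omega(s)J(h)\le\varphi(t)+\omega(s)\min\{Ct^{1+\alpha}s^{-\alpha},2t\}\le C\varphi(t).$$
In the last step we used $\omega(s)\le C(s/t)^\alpha\omega(t)$ when $s\ge t$, and $\omega(s)\le\omega(t)$ otherwise. The case $x=0$ is trivial. So $\psi$ is $C\varphi$-concave, and \eqref{iter} gives (iii).

\smallskip
\noindent\textbf{(iii)$\Rightarrow$(i).} This is Theorem \ref{banach}(a).

\smallskip
\noindent\textbf{(i)$\Rightarrow$(iii).} Suppose that $\kappa=\infty$. Finite-dimensional spaces satisfy (iv) with $\alpha=1$, so $\dim X=\infty$. By Theorem \ref{banach}(b), after multiplying by a scalar, there is for each $n\ge1$ a finite jet $(f_n,G_n)$ on $E_n$ which satisfies $\CW$ with constant $2^{-n}$ and all of whose convex extensions have $A(F)>n$. By construction, $r_n:=\max\|G_n\|\le2^{-n}\omega(\infty)$. We glue these jets into a single one.

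Take $e\in X$ and $e^*\in X^*$ of norm one with $e^*(e)=1$. Put $s_1=\tau_1=R_1=0$ and, for $n\ge2$,
$$s_n=s_{n-1}+r_{n-1}+r_n+2^{-n}\omega(1),\qquad s_{n-1}+r_{n-1}<\tau_n<s_n-r_n.$$
The $n$th block consists of the points $y+R_ne$, $y\in E_n$, carrying the affine functions
$$x\mapsto\ell_y(x-R_ne)+s_ne^*(x-R_ne)+\tau_nR_n,$$
where $\ell_y$ refers to $(f_n,G_n)$. Call the resulting jet $(f,G)$. Its values $G(y)$ do not depend on the $R_n$, and any two of them differ by at most $3\omega(\infty)$. Hence all the numbers $4\varphi^*(\|G(y)-G(z)\|/4)$ are finite.

Suppose that $R_1,\dots,R_{n-1}$ have been chosen. If $y$ is in the $n$th block and $z$ is in an earlier one, then as $R_n\to\infty$
$$f(y)-\ell_z(y)=R_n\bigl(\tau_n-G(z)e\bigr)+O(1),\qquad f(z)-\ell_y(z)=R_n\bigl(G(y)e-\tau_n\bigr)+O(1).$$
Both quantities tend to $\infty$. So we can choose the $R_n$ inductively in such a way that the blocks are disjoint and $(f,G)$ satisfies $\CW$ with constant $4$. But $A(F)$ is unchanged by translations and by addition of affine functions. Every convex extension of $(f,G)$ therefore has $A(F)>n$ for all $n$, and (i) fails.

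\smallskip
\noindent\textbf{(iii)$\Rightarrow$(ii).} Here we follow \cite{AM21,JKZ}. Let $\WG$ hold with constant $M$, and put $t=\max\{\|x-y\|,\|x-z\|\}$. Then
$$|\ell_y(x)-\ell_z(x)|\le M\varphi(2t)+Mt\,\omega(2t)\le8M\varphi(t).$$
With $\Psi$ as in \eqref{Psi}, it follows that
$$m:=\sup_{z\in E}\{\ell_z-8M\Psi(\cdot-z)\}\ \le\ g:=\inf_{y\in E}\{\ell_y+8M\Psi(\cdot-y)\}.$$
By Lemmas \ref{bellman} and \ref{grad}, $\Psi\in C^{1,\omega}(X)$. Consequently (see \cite[Section 2.3]{JKZ}), $m$ and $-g$ are continuous and semiconvex with modulus $C\omega$, which for a function $u$ means that
$$u(\lambda x+(1-\lambda)y)\le\lambda u(x)+(1-\lambda)u(y)+C\lambda(1-\lambda)\|x-y\|\,\omega(\|x-y\|)\qquad(0\le\lambda\le1).$$
Kry\v{s}tof's insertion theorem \cite[Corollary 3.2]{Kr} states that, for any two such functions $m\le g$ on a normed space, there is $F\in C^{1,\omega}(X)$ with $m\le F\le g$. Since $|F-\ell_y|\le8\kappa M\psi(\cdot-y)$ for every $y\in E$, this $F$ extends the jet.

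\smallskip
\noindent\textbf{(ii)$\Rightarrow$(iii).} Let $E=\{0\}\cup\{x:\|x\|=2^k\text{ for some }k\in\mathbb Z\}$, $f=\psi|_E$ and $G=0$. If $y,z\in E$ and $\|y\|>\|z\|$, then $|f(y)-f(z)|\le\varphi(\|y\|)\le4\varphi(\|y-z\|)$. So $\WG$ holds, and there is an extension $F\in C^{1,\omega}(X)$. It satisfies $\|DF(x)\|\le C\omega(\|x\|)$ and $|F|\le C\psi$.

Fix $\eta\in C^2(\R)$ with $\eta\ge\frac12$, constant on $(-\infty,0]$, and such that $\eta(s)=s$ for $s\ge1$. Put $a_k=\varphi(2^k)$ and $U(0)=0$, and define
$$U=a_k\,\eta(F/a_k)\quad\text{on the shell }\{2^k\le\|x\|\le2^{k+1}\}.$$
On a common boundary sphere, the two definitions have the same value and zero derivative. Also $\psi/8\le U\le C\psi$. Hence $U$ is differentiable everywhere, with $\|DU\|\le C\|DF\|$.

If $x$ and $y$ lie in the $k$th shell, then $\|x-y\|\le2^{k+2}$, and
$$\|DU(x)-DU(y)\|\le C\omega(\|x-y\|)+C\,\frac{\omega(2^k)^2}{a_k}\,\|x-y\|\le C\omega(\|x-y\|)$$
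by \eqref{elem} and the concavity of $\omega$. If they lie in no common shell, the segment $[x,y]$ meets $E$, where $DF=0$. In that case $\|DU(x)\|$ and $\|DU(y)\|$ are both at most $C\omega(\|x-y\|)$. Thus $U\in C^{1,\omega}(X)$, so $U$ is $C\varphi$-concave. By \eqref{iter},
$$\E\psi(S_n)\le8\,\E U(S_n)\le C\sum_k\E\psi(d_k).\qedhere$$
\end{proof}

\section{Final comments}

Theorem \ref{char} is easy to apply. For $1<p<2$, the norm of an infinite-dimensional $L_p$ space has modulus of smoothness of power type $p$, and no equivalent norm has a larger power type \cite{DGZ}. Each extension theorem therefore holds in such a space exactly when $\omega(\lambda t)\le C\lambda^{p-1}\omega(t)$ for all $\lambda\ge1$ and $t>0$.

Our estimates are compatible with the sharp Lipschitz constants of \cite{DM}. Suppose that $L=\sup_E\|G\|<\infty$, and let $F$ be given by Proposition \ref{envelope}. The function $F_L(x)=\inf_w\{F(x-w)+L\|w\|\}$ is convex, $L$-Lipschitz and $M\chi$-concave, and $\ell_z\le F_L\le F$ for all $z\in E$. So $F_L$ is an extension obeying the same upper bounds as in Theorems \ref{hilbert} and \ref{banach}.

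One constant remains undetermined. For a \emph{fixed} $\alpha\in(0,1)$ and $\omega(t)=t^\alpha$, let $K_\alpha$ be the best constant in $M_\omega(\nabla F)\le K_\alpha M$ in Hilbert spaces, when all convex extensions are allowed. We can prove
$$2^{1-\alpha}\le K_\alpha\le C_\alpha\Bigl(\frac{1+\alpha}{2\alpha}\Bigr)^\alpha.$$
The upper bound is Theorem \ref{hilbert}(b), and by Proposition \ref{exact} any improvement of it requires a formula other than \eqref{formula}. For the lower bound, apply Lemma \ref{far} on $\R$ with $\xi_1=1$ and $\xi_2=-1$. Every convex extension of that three-point jet satisfies
$$\frac2{1+\alpha}\le F(1)+F(-1)-2F(0)=\int_0^1\bigl(F'(t)-F'(-t)\bigr)dt\le\frac{2^\alpha}{1+\alpha}\,M_\omega(F').$$
In particular the constant $1$, which is attained for $\alpha=1$ by \cite[Theorem 2.4]{ALM}, is impossible for every $\alpha<1$.

\end{document}
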